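\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\qed}{{\hfill\rule{4pt}{7pt}}}
\def\pf{\noindent {\it Proof.} }
\def\R{{\widetilde{R}}}
\def\cR{{\mathcal{R}}}

\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of the Inversion Formula for\\[2mm]
the $R$-Polynomials and of Its Refinement}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 6mm

\begin{abstract}
The Kazhdan-Lusztig $R$-polynomials of a Coxeter group satisfy an inversion
formula. Chen, Fan, Guo, Guo, Huang and Zhong expressed this formula as a
cancellation among $V$-paths, and refined it for the symmetric group by summing
over the permutations with a prescribed last entry. Both of their proofs rest on
Dyer's theorem on reflection orderings. We derive both results directly from the
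recurrence for the $R$-polynomials. The inversion formula comes from a quadratic
relation for a $2\times 2$ matrix. The refined sum is then an entry of a
projection conjugated by an explicit product of $n-1$ factors, and at most one
term of the expansion contributes to this entry. No use is made of root systems,
of Dyer's theorem, or of computations in the Hecke algebra.
\end{abstract}

\section{Introduction}

Let $W$ be a Coxeter group with length function $\ell$ and Bruhat order $\leq$.
Kazhdan and Lusztig \cite{KL} attached a polynomial $R_{u,v}(q)$ to each pair
$u,v\in W$, and showed that
\begin{equation}\label{inv}
\sum_{u\leq w\leq v}(-1)^{\ell(w)-\ell(u)}R_{u,w}(q)R_{w,v}(q)=\delta_{u,v}.
\end{equation}
Their proof uses the bar involution of the Hecke algebra. Answering a question of
Brenti \cite{Brenti98}, Chen, Fan, Guo, Guo, Huang and Zhong \cite{Chen} gave a
combinatorial proof. They used Dyer's path formula \cite{Dyer} to turn
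\eqref{inv} into a signed count of $V$-paths. For the symmetric group $S_n$, they
also evaluated the part of the sum in which $w$ ends with a given element $k$.
This evaluation takes a second involution, which is defined in three cases, one
of them with four branches.

The purpose of this note is to give simpler proofs of both results, namely
Theorems 3.1 and 4.1 of \cite{Chen}. We take for granted only the recurrence for
the $R$-polynomials and elementary properties of the Bruhat order.

We first treat an arbitrary Coxeter group. For a simple reflection $s$, the
recurrence is described by an operator acting on each pair $\{w,sw\}$ by one and
the same $2\times2$ matrix. The quadratic relation for this matrix gives
\eqref{inv} in a few lines. The argument is an induction rather than a
bijection. It may be viewed as what is left of the proof of Kazhdan and Lusztig
when the algebra structure and the braid relations are removed. Caselli and
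Marietti \cite[Theorem 3.3]{CM} have also deduced an inversion formula from a
recurrence, in the more general setting of pircons with up-down symmetry.

We then turn to $S_n$. By the inversion formula, the refined sum is an entry of a
conjugate of the projection onto the permutations ending with $k$. Any factor of
the conjugating matrix that preserves the last entry drops out. What remains is a
product of $n-1$ binomials, and no involution is needed to read off the answer.
The factorization that we use is not new in substance. It follows from Dyer's
theorem for a suitable ordering, and it is closely related to recursions of
Brenti \cite{Brenti97}, Gurevich and Wang \cite{GW}, and Barkley and Gaetz
\cite{BG}. Our contribution is a direct proof of it, together with the observation
that it replaces the second involution of \cite{Chen}. The final identification
of the surviving term follows the idea of \cite[Lemma 4.3]{Chen}.

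\section{Preliminaries}

In this section, we recall the recurrence and write it in operator form.

Let $(W,S)$ be a Coxeter system with identity $e$ and set of reflections $T$.
As in \cite{Chen}, we work with the polynomials $\R_{u,v}(q)$ determined by
\[
R_{u,v}(q)=q^{\frac{\ell(v)-\ell(u)}{2}}\,
\R_{u,v}(q^{\frac12}-q^{-\frac12}).
\]
This substitution shows that \eqref{inv} is equivalent to the same identity for
the $\R$-polynomials. The recurrence of Kazhdan and Lusztig, in its left-handed
form, reads as follows; see \cite[Section 7.5]{Humphreys} and
\cite[Section 5.3]{BB}.

\begin{thm}\label{rec}
We have $\R_{v,v}(q)=1$, and $\R_{u,v}(q)=0$ unless $u\leq v$. If $s\in S$ and
$sv>v$, then for every $u\in W$,
\begin{equation}\label{rec1}
\R_{u,sv}(q)=
\begin{cases}
\R_{su,v}(q)+q\R_{u,v}(q), & \text{if $su>u$;}\\[3pt]
\R_{su,v}(q), & \text{if $su<u$.}
\end{cases}
\end{equation}
\end{thm}

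The recurrence is often stated only for $u\leq sv$. For other $u$ both sides
vanish, since $[e,sv]$ is stable under left multiplication by $s$. By induction
on $\ell(v)$, relation \eqref{rec1} gives
\begin{equation}\label{parity}
\R_{u,v}(-q)=(-1)^{\ell(v)-\ell(u)}\R_{u,v}(q).
\end{equation}

Let $M$ be the free $\mathbb{Z}[q]$-module with basis $W$. The $(u,v)$-entry of a
linear operator $X$ on $M$ is the coefficient of $u$ in $Xv$. We write
$\overline{X}$ for the operator obtained by changing $q$ to $-q$ in every entry,
so that $\overline{XY}=\overline{X}\;\overline{Y}$. Define operators $\cR$ and
$U_s$, for $s\in S$, by
\[
\cR v=\sum_{u\leq v}\R_{u,v}(q)\,u,
\qquad
U_sw=
\begin{cases}
sw+qw, & \text{if $sw>w$;}\\
sw, & \text{if $sw<w$.}
\end{cases}
\]
Then \eqref{rec1} says that
\begin{equation}\label{rec2}
\cR(sv)=U_s\cR v\qquad\text{whenever $sv>v$.}
\end{equation}
On each pair $w<sw$, the operator $U_s$ acts by the matrix
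$\left(\begin{smallmatrix}q&1\\1&0\end{smallmatrix}\right)$. Hence
\begin{equation}\label{quad}
U_s^2-qU_s=1.
\end{equation}
In particular, $U_s$ and $\overline{U}_s$ are invertible.

We also need a remark on sequences, which underlies the reflection principle of
\cite{Chen}. Let $x_1,\ldots,x_j$ be a nonempty sequence in a totally ordered
set, with adjacent terms distinct. An index $0\leq i\leq j$ is called a
\emph{cut} if $x_1>\cdots>x_i$ and $x_{i+1}<\cdots<x_j$. Comparing $x_i$ with
$x_{i+1}$ when $0<i<j$, we see that
\begin{equation}\label{cut}
\begin{gathered}
\text{a cut exists if and only if $x_1>\cdots>x_c<\cdots<x_j$ for some
$1\leq c\leq j$,}\\
\text{and in that case the cuts are exactly $c-1$ and $c$.}
\end{gathered}
\end{equation}

\section{A proof of the inversion formula}

In this section, we prove the inversion formula in the form given in
\cite[Theorem 3.1]{Chen}.

A \emph{Bruhat path} from $u$ to $v$ with labels $t_1,\ldots,t_j\in T$ is a
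sequence $u<ut_1<\cdots<ut_1\cdots t_j=v$. Fix a total order on $T$. A
\emph{$V$-path} from $u$ to $v$ is a pair $(\Delta_1,\Delta_2)$, where $\Delta_1$
is a Bruhat path with decreasing labels from $u$ to some $w$, and $\Delta_2$ is a
Bruhat path with increasing labels from $w$ to $v$. Either path may be empty. The
number of labels of a path $\Delta$ is denoted by $\ell(\Delta)$.

\begin{thm}\label{main}
Let $W$ be a Coxeter group and $u\leq v$ in $W$. For any total order on $T$, and
in particular for any reflection ordering,
\[
\sum_{u\leq w\leq v}(-1)^{\ell(w)-\ell(u)}\R_{u,w}(q)\R_{w,v}(q)
=\delta_{u,v}
=\sum_{(\Delta_1,\Delta_2)}(-1)^{\ell(\Delta_1)}q^{\ell(\Delta_1)+\ell(\Delta_2)},
\]
the last sum being taken over the $V$-paths from $u$ to $v$.
\end{thm}

The proof depends on the following identity.

\begin{lem}\label{pair}
For every $s\in S$, we have $U_s\,\cR\,\overline{U}_s=\cR$.
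\end{lem}

\pf It suffices to check this on each pair $w<sw$. By \eqref{rec2} and
\eqref{quad},
\begin{align*}
U_s\cR\overline{U}_s(sw)&=U_s\cR w=\cR(sw),\\
U_s\cR\overline{U}_sw&=U_s\cR(sw-qw)=(U_s^2-qU_s)\cR w=\cR w,
\end{align*}
as required. \qed

\medskip
\noindent\textit{Proof of Theorem \ref{main}.}
By \eqref{parity}, the first equality is the statement
\begin{equation}\label{RR}
\overline{\cR}\,\cR=1.
\end{equation}
We use induction on length. Clearly $\overline{\cR}\cR e=e$. Suppose that
$\overline{\cR}\cR v=v$ and $sv>v$. By \eqref{rec2} and Lemma \ref{pair} with $q$
changed to $-q$,
\[
\overline{U}_s\overline{\cR}\,\cR(sv)
=\overline{U}_s\overline{\cR}\,U_s\,\cR v
=\overline{\cR}\,\cR v=v=\overline{U}_s(sv).
\]
Cancelling $\overline{U}_s$ gives $\overline{\cR}\cR(sv)=sv$, which proves
\eqref{RR}.

The second equality is the observation made in \cite{Chen}. It is trivial for
$u=v$. For $u<v$, adjacent labels of a Bruhat path are distinct, and a $V$-path is
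a Bruhat path together with a cut of its labels. By \eqref{cut}, each Bruhat path
gives either no term or two opposite terms. \qed

\medskip
For a reflection ordering, Dyer's theorem matches the two sums in Theorem
\ref{main} for each $w$ separately. We neither use nor reprove this fact. We also
recall that $\R_{u,v}(q)$ is monic of degree $\ell(v)-\ell(u)$ for $u\leq v$
\cite[Section 5.3]{BB}. So the coefficient of $q^{\ell(v)-\ell(u)}$ in Theorem
\ref{main} yields, as is well known, Verma's result \cite{Verma} that
$\sum_{u\leq w\leq v}(-1)^{\ell(w)}=0$ for $u<v$.

\section{The refined formula for $S_n$}

In this section, $W=S_n$ and permutations are written as $w=w(1)\cdots w(n)$. Put
$s_a=(a,a+1)$. Then $s_aw$ is obtained from $w$ by exchanging the values $a$ and
$a+1$, and $s_aw>w$ precisely when $a$ stands to the left of $a+1$ in $w$.

For $u<v$, let $D=\{p\colon u(p)\neq v(p)\}$ and $m=\min D$, and let
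$b_1<\cdots<b_d$ be the values taken by $u$ on $D$. Following \cite{Chen}, we call
$[u,v]$ an \emph{S-interval} if
\begin{itemize}
\item[(1)] $u(n)=b_d$;
\item[(2)] reading $u$ from left to right, the values $b_h>u(m)$ occur in
increasing order, and the values $b_h<u(m)$ occur in decreasing order;
\item[(3)] $v$ arises from $u$ by the substitution
$b_1\mapsto b_2\mapsto\cdots\mapsto b_d\mapsto b_1$.
\end{itemize}

\begin{thm}[{\cite[Theorem 4.1]{Chen}}]\label{refine}
Let $u<v$ in $S_n$ and $1\leq k\leq n$, and set
$r=|\{p\in D\colon u(p)>k\}|$. The sum
\begin{equation}\label{sum}
\sum_{\substack{u\leq w\leq v\\ w(n)=k}}
(-1)^{\ell(w)-\ell(u)}\R_{u,w}(q)\R_{w,v}(q)
\end{equation}
equals $(-1)^rq^{d-1}$ if $[u,v]$ is an S-interval and $k\in\{u(m),v(m)\}$, and
it vanishes in all other cases.
\end{thm}

Let $M_k$ be the span of the permutations ending with $k$, and let $\pi_k$ be the
projection of $M=M_1\oplus\cdots\oplus M_n$ onto $M_k$. By \eqref{parity}, the sum
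\eqref{sum} is the $(u,v)$-entry of $\overline{\cR}\,\pi_k\,\cR$.

For $p<n$, let $\tau_p$ be the transposition $(p,n)$, and define
\[
E_pw=
\begin{cases}
w\tau_p, & \text{if $w(p)>w(n)$;}\\
0, & \text{otherwise,}
\end{cases}
\qquad
B=(1+qE_{n-1})\cdots(1+qE_1).
\]
Since $E_p^2=0$, the inverse of $1+qE_p$ is $1-qE_p$. Call a possibly empty set of
positions $P=\{p_1<\cdots<p_j\}$ a \emph{chain} of $w$ if
$w(n)<w(p_1)<\cdots<w(p_j)$, and put $w_P=w\tau_{p_1}\cdots\tau_{p_j}$. Expanding
the product $B$, we get
\begin{equation}\label{chains}
Bw=\sum_{P\ \text{a chain of}\ w}q^{|P|}\,w_P.
\end{equation}

\begin{lem}\label{step}
If $w(n)=a+1$ with $1\leq a<n$, then $B(s_aw)=U_{s_a}Bw$.
\end{lem}

\pf Let $p$ be the position of $a$ in $w$, so that $s_aw=w\tau_p$ ends with $a$
and has $a+1$ in position $p$. The chains of $s_aw$ that avoid $p$ are exactly the
chains $P$ of $w$, and for them $(s_aw)_P=s_aw_P$.

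A chain of $s_aw$ that contains $p$ must begin with $p$. These chains are
therefore the sets $\{p\}\cup P$, where $P$ is a chain of $w$ with
$p<\min(P\cup\{n\})$, and for them $(s_aw)_{\{p\}\cup P}=w_P$. For any chain $P$
of $w$, the values $a$ and $a+1$ occupy the positions $p$ and $\min(P\cup\{n\})$
in $w_P$. So the condition on $P$ means that $s_aw_P>w_P$. Thus each chain $P$ of
$w$ contributes $q^{|P|}U_{s_a}w_P$ to $B(s_aw)$, and the lemma follows from
\eqref{chains}. \qed

\begin{lem}\label{block}
The operator $C=B^{-1}\cR$ maps each $M_k$ into itself.
\end{lem}

\pf Let $v(n)=k$. We show by downward induction on $k$ that $\cR v\in BM_k$. If
$k=n$, then every $u\leq v$ ends with $n$, and $B$ is the identity on $M_n$. If
$k<n$, then $s_kv<v$ and $s_kv$ ends with $k+1$. Hence $\cR(s_kv)=Bx$ for some
$x\in M_{k+1}$. By \eqref{rec2} and Lemma \ref{step},
\[
\cR v=U_{s_k}Bx=B(s_kx),
\]
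and $s_kx\in M_k$. \qed

\medskip
\noindent\textit{Proof of Theorem \ref{refine}.}
By Lemma \ref{block}, $\overline{\cR}=\overline{B}\,\overline{C}$, where
$\overline{C}$ commutes with $\pi_k$. By \eqref{RR}, we have
$\overline{C}\,\cR=\overline{B}^{\,-1}$. Therefore
\begin{equation}\label{conj}
\overline{\cR}\,\pi_k\,\cR=\overline{B}\,\pi_k\,\overline{B}^{\,-1}
=(1-qE_{n-1})\cdots(1-qE_1)\,\pi_k\,(1+qE_1)\cdots(1+qE_{n-1}).
\end{equation}
Expand the right-hand side. Its $(u,v)$-entry is the sum of $(-1)^iq^j$ over all
sequences $p_1,\ldots,p_j$ and indices $0\leq i\leq j$ such that
\begin{itemize}
\item[(a)] the permutations $u,\ u\tau_{p_1},\ \ldots,\
u\tau_{p_1}\cdots\tau_{p_j}$ have strictly decreasing last entries, and the final
one is $v$;
\item[(b)] $p_1>\cdots>p_i$ and $p_{i+1}<\cdots<p_j$;
\item[(c)] $u\tau_{p_1}\cdots\tau_{p_i}$ ends with $k$.
\end{itemize}
Here $j\geq1$ because $u\neq v$. Put $p_0=n$.

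In (a), a position that has been used holds a value larger than all later last
entries, so it is never used again. Hence (a) is equivalent to
\[
D=\{p_0,\ldots,p_j\},\qquad u(p_0)>u(p_1)>\cdots>u(p_j),
\]
\[
v(p_h)=u(p_{h-1})\quad(1\leq h\leq j),\qquad v(p_0)=u(p_j).
\]
Thus a sequence satisfying (a) exists if and only if (1) and (3) hold. It is then
unique, and $j=d-1$.

For this sequence, write $m=p_c$. By \eqref{cut}, condition (b) holds for some $i$
if and only if $p_0>\cdots>p_c<\cdots<p_j$, which is condition (2). In that case
(b) holds exactly for $i=c$ and $i=c-1$. Finally, (c) says that $k=u(p_i)$, which
forces $i=r$. The two cuts give the distinct values $k=u(p_c)=u(m)$ and
$k=u(p_{c-1})=v(m)$. So there is exactly one term, namely $(-1)^rq^{d-1}$, in the
cases stated in the theorem, and no term otherwise. \qed

\medskip
As an illustration, take the pair $u=2354167$ and $v=3564271$ considered in
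\cite{Chen}. Listing $D$ by decreasing values of $u$ gives
$(p_0,\ldots,p_5)=(7,6,3,2,1,5)$, and (a) holds. The cuts are $i=4$ and $i=3$,
with $u(p_4)=2$ and $u(p_3)=3$. Hence \eqref{sum} is $q^5$ for $k=2$, is $-q^5$
for $k=3$, and is zero for every other $k$.

\end{document}
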